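# With Few Qubits, a Quantum Subroutine Can Only Be Called Classically

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bennett's pebble game lets a quantum computer call a classical subroutine in superposition with little extra memory. We show that, relative to a classical oracle, this fails completely for quantum subroutines that discard qubits. We give a subroutine that runs for $O(n)$ steps on polylogarithmically many qubits and returns a requested entry of a string $b$. A machine with $\tilde O(n)$ qubits can call it in superposition. A machine with $n$ qubits, arbitrary measurements, unlimited classical memory and $T$ queries can be simulated by a classical algorithm that reads $2T/n$ entries of $b$. Hence, for every partial Boolean function $f$, the cost of computing $f(b)$ on the smaller machine is $\Theta(n)$ times the classical randomized query complexity of $f$.

## 1 Introduction

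Bennett's pebble game [1] is played on a row of $n$ squares, which stand for the successive states of a computation. A pebble is a register holding one of these states, and it can be put down or taken up only while the preceding square is covered. Knill [2] found the optimal strategies: $\lceil\log n\rceil+1$ pebbles are enough, and the least product of moves and pebbles is $n2^{(2+o(1))\sqrt{\log n}}$. His application was quantum factoring, where a classical subroutine must be run on a superposition of inputs without leaving a trace. If measurements are allowed, a constant number of pebbles is enough for $n^{1+\epsilon}$ moves [3, 4].

The subroutine may instead be a quantum computation that keeps its memory small by measuring and resetting qubits. The standard way to call it in superposition is to defer its measurements. This amounts to covering every square, and takes memory proportional to the running time. Our goal is to determine what a machine with fewer qubits can do with such a subroutine.

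Measurements can be eliminated in linear space if time exponential in the space is allowed [5]. They can be eliminated with a logarithmic factor in space if no qubit is ever reset [6]. The closest earlier result is due to Zhandry [7], who showed that a black-box elimination of resets must be expensive in time or in space. His oracle is a unitary built from random quantum states, and his bound applies only to unitary machines. It leaves open whether measurements can come to the rescue, as they do in [3, 4]. For general machines, Hao, Huang and Liu [8] proved polynomial query-space tradeoffs for a problem with short output. Gao, Ji and Xie [9] found a total function whose polynomial quantum advantage disappears in small space. Both papers count classical and quantum memory together.

We prove a simulation theorem (Theorem 2.2) for a classical oracle and for arbitrary machines, counting only qubits. Below a threshold, which is within a logarithmic factor of the cost of deferring all measurements, a machine gains nothing over calling the subroutine one classical input at a time. Thus every quantum query speedup, from Grover's to Simon's, can be lost in its entirety because of the memory needed to uncompute. The result is relative to an oracle, and the resulting problems have a promise.

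Several ingredients are borrowed.

- We use hybrid arguments [10], and the compressed oracle [11] as it is applied to hash chains in [12].
- Our sampling oracle is of the Forrelation type [13], with a sparse hidden set as in [14]. The unpredictability of Fourier samples is studied in [15].
- A second random function records the computation, as in [8].
- Running a computation backwards to bound its memory goes back to [16], and paying a factor of the dimension to cut through a quantum memory to [17].
- The classical algorithm adapts the gate-by-gate sampler of Bravyi, Gosset and Liu [18].

The main new step is a memory bound that multiplies over many interleaved subroutine calls (Lemmas 2.5 and 2.6).

## 2 Analysis of subroutine calls

### 2.1 Algorithms and the subroutine

An *algorithm* has a quantum memory $\mathcal M$ of $M$ qubits, which includes an address register and an answer register. It also has a classical record $c$ of unlimited length. A query adds the value of the oracle at the address to the answer register, modulo 2. Before each query and after the last one, the algorithm applies operators $A_{c,c'}$ on $\mathcal M$ with $\sum_{c'}A_{c,c'}^\dagger A_{c,c'}=I$, and appends the outcome $c'$ to $c$. The output is a function of the final record.

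This model covers measurements, resets, random choices and classical computation. We keep the record in a register $\mathcal C$, so that each step is the isometry $\psi\otimes|c\rangle\mapsto\sum_{c'}A_{c,c'}\psi\otimes|cc'\rangle$.

Logarithms are binary. Fix integers $L\ge1$, $w$ and an even $n$. Put $d=\lceil\log(nL)\rceil$ and assume
$$n\ge 1000\,d,\qquad w\ge 1000\,d\log d. \tag{1}$$
Let $K=2^w$ and $N=K^{24}$.

The oracle hides a string $b=(b_1,\dots,b_L)$ with entries in $\{0,1\}^w$. It has $L$ boards of $n$ squares each, and $\ell=(k,i)$ denotes square $i$ of board $k$. The *data* of square $\ell$ are:

- a list of distinct *keys* $y_{\ell,1},\dots,y_{\ell,K}\in\{0,1\}^{24w}$;
- *thresholds* $\theta_\ell(z)\in[0,1]$, for $z\in\{0,1\}^{24w}$;
- a list $h_\ell$ of functions $h_{\ell,1},\dots,h_{\ell,K}$ from $\{0,1\}^w$ to itself.

There are also functions $\sigma_{k,i}$ from $\{0,1\}^w$ to itself, which are not counted among the data of any square. All these lists, thresholds and functions are independent and uniformly random. We write $\omega$ for the whole collection.

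Let
$$X_\ell(z)=K^{-1/2}\sum_j(-1)^{y_{\ell,j}\cdot z},$$
and let $\xi_\ell(z)$ be $X_\ell(z)/6$ truncated to $[-\frac12,\frac12]$. Put $g_\ell(z)=1$ if $\theta_\ell(z)\le(1+\xi_\ell(z))/2$, and $g_\ell(z)=-1$ otherwise.

A *token* for square $i\geq1$ of board $k$ is a pair $(u,\sigma_{k,i}(u))$. The only token for square $0$ is $(0,0)$. The oracle has three kinds of parts, on disjoint sets of addresses.

- $G_\ell(z)$ is $g_\ell(z)$, encoded as a bit.
- For $\ell=(k,i)$, suppose that $x=(u,v)$ is a token for square $i-1$ of board $k$ and that $y=y_{\ell,j}$. Then $H_\ell(x,y)=(1,u',\sigma_{k,i}(u'))$, where $u'=h_{\ell,j}(u)$.
- $B_k(x)=b_k$ if $x$ is a token for square $n$ of board $k$.

All other addresses return $0$.

The subroutine for $b_k$ walks along board $k$. At square $\ell$ it prepares $N^{-1/2}\sum_zg_\ell(z)|z\rangle$, applies Hadamard gates and measures a string $y$. It presents $y$ and its current token to $H_\ell$, and repeats the attempt until it receives a new token. It discards $y$ and the old token. At the end it queries $B_k$. Call a square *good* if an attempt succeeds with probability at least $1/100$.

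**Lemma 2.1** *With probability at least $1-2^{-w}$, all squares are good. In that case:*

*(i) The subroutine returns $b_k$ with $400n+1$ queries and $O(w)$ qubits, except that it fails with probability at most $e^{-n/4}$.*

*(ii) A superposition query to $b$ can be simulated to within $2e^{-n/8}$ with $O(n)$ queries and $O(nw)$ qubits.*

**Proof.** Drop the index $\ell$, and let $\mathbb E_z$ denote the average over $z$. By Cauchy-Schwarz, an attempt succeeds with probability
$$\sum_j\left(\mathbb E_z\,g(z)(-1)^{y_j\cdot z}\right)^2\ge(\mathbb E_z\,gX)^2.$$
The keys are distinct, so $\mathbb E_zX^2=1$. Except with probability $K^4/(N-3)$, no four distinct keys sum to zero, and then $\mathbb E_zX^4\le3$. Since $\xi X\ge X^2/6-X^4/54$, we get $\mathbb E_z\,\xi X\ge1/9$.

Given the keys, $\mathbb E_z\,gX$ has mean $\mathbb E_z\,\xi X$ and variance at most $1/N$. It is therefore below $1/10$ with probability at most $8100/N$. A union bound over the $nL$ squares gives the first claim.

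For (i), stop after $200n$ attempts and apply the Chernoff bound. For (ii), defer the measurements, copy the answer, and run the subroutine backwards. ∎

### 2.2 The simulation theorem

**Theorem 2.2** *Assume (1). Consider an algorithm with $T$ queries, unlimited classical memory and*
$$M\le \frac{nw}{1000\,d}$$
*qubits. There is a classical randomized algorithm that reads at most $2T/n$ entries of $b$ and has the following property. For every $b$, its output distribution is within total variation distance $2^{-w/6}$ of that of the given algorithm, averaged over $\omega$.*

We prove this in Section 2.6, after drawing some consequences.

Let $f$ be a partial Boolean function of $b$, with randomized and quantum query complexities $R(f)$ and $Q(f)$. Let $M_f$ be the number of qubits used by an optimal quantum algorithm for $f$. Define $f^*$ on the oracles in which all squares are good and the hidden string is in the domain of $f$. Its value is $f(b)$. Let $Q_M(f^*)$ be the number of queries needed to compute $f^*$ with error $1/3$, using $M$ qubits and unlimited classical memory.

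**Corollary 2.3** *There is an absolute constant $C$ such that, for every $f$,*
$$Q_M(f^*)=\begin{cases}\Theta(nR(f))&\text{for } Cw\le M\le nw/(1000\,d),\\ O(nQ(f))&\text{for } M\ge Cnw+M_f.\end{cases}$$

**Proof.** The upper bounds follow from Lemma 2.1, since at most $O(L)$ calls are made and $Le^{-n/8}$ is negligible by (1). Conversely, Theorem 2.2 turns an algorithm for $f^*$ into a classical algorithm for $f$ with error at most $1/3+2^{-w}+2^{-w/6}$. A constant number of repetitions restores the error $1/3$. ∎

For example, search for a marked entry takes $\Theta(nL)$ queries in the first range, and $O(n\sqrt L)$ queries with $O(nw)$ qubits. Grover's speedup is lost even though each candidate can be tested with $O(w)$ qubits. In particular, no strategy can play the part of the pebble game. A procedure that answered superposition queries to within $1/L$, with $O(w)$ qubits to spare in the first range, would need $\Omega(n\sqrt L)$ queries per call.

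For Simon's problem, take $L=2^\nu$, $n=\nu^2$ and $w=\Theta(\nu\log\nu)$. The subroutine uses $O(\nu\log\nu)$ qubits. The problem is solved with $O(\nu^3)$ queries on $O(\nu^3\log \nu)$ qubits, but on $\nu^2$ qubits it takes $\Theta(\nu^22^{\nu/2})$ queries.

### 2.3 Expansion of a run

If $T\ge nL/2$, the classical algorithm can read all of $b$. So assume $1\le T<nL/2$. Then $T<2^d$ and $L\le 2^d$.

We regard a state as a function of $\omega$ with values in $\mathcal M\otimes\mathcal C$, and put $\|\Psi\|^2=\mathbb E_\omega\|\Psi(\omega)\|^2$. Let $E_\ell$ be the projection that averages over the data of square $\ell$, and let $E_\Lambda=\prod_{\ell\in\Lambda}E_\ell$. Let $e_\ell$ average over $h_\ell$ only. Put
$$\bar e_\ell=I-e_\ell,\qquad C_k=\prod_{i=1}^n\bar e_{(k,i)}.$$

For a set $Z$ of squares, let
$$P_Z=\prod_{\ell\in Z}(I-E_\ell)\prod_{\ell\notin Z}E_\ell .$$
These projections are mutually orthogonal and sum to $I$. Let $S(Z)$ be the set of boards that have more than $n/2$ squares in $Z$. For a set $J$ of boards, let $U_J$ be the sum of the $P_Z$ with $S(Z)\cap J=\emptyset$. We will show that $P_Z\Psi$ depends essentially only on the entries of $b$ indexed by $S(Z)$.

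A query is a product of commuting self-adjoint unitaries $B_k$, $G_\ell$, $H_\ell$. We write it as a sequence of *slots*, one for each factor, with the $B$ slots first. *Point* $t$ is the moment just before query $t$. Point $0$ is the start of the run, and the remaining points up to $2^d$ are placed at its end.

We often use *telescoping*. Suppose that each slot in some list has an original content and a substitute. The run with all the originals equals the run with all the substitutes, plus one term for each slot in the list. In that term the slot holds the difference, the listed slots before it hold substitutes, and those after it hold originals. The same is true with time reversed.

Let $\Psi(b)$ be the state just before or just after some query, or at the end of the algorithm. Let $\Delta_k\Psi(b)$ be $\Psi(b)$ minus the state obtained with $b_k$ replaced by $0$. Put $\Delta_J=\prod_{k\in J}\Delta_k$ and $r=|J|$. Telescoping in the $B_k$ slots gives
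$$\Delta_J\Psi(b)=2^r\sum W. \tag{2}$$
The sum is over the times $t_k\le T$, for $k\in J$, and the partitions $J=J_1\sqcup J_2$. It has at most $(2T)^r$ terms. The vector $W$ is the result of the run with three changes for each $k\in J$.

1. The $B_k$ slots before query $t_k$ are omitted.
2. The $B_k$ slot of query $t_k$ holds $(B_k-I)/2$.
3. At point $t_k$ we apply $C_k$ if $k\in J_1$, and $I-C_k$ if $k\in J_2$.

The next two subsections bound $W$ when $J_2$ is large and when $J_1$ is large.

### 2.4 A token requires a chain

**Lemma 2.4** $\|W\|\le(5T^{3/2}K^{-1/2})^{|J_2|}$.

**Proof.** Condition on the keys and thresholds. Call each value $\sigma_{k,i}(u)$ or $h_{\ell,j}(u)$ a *cell*. The functions of one cell form a space $\mathbb C^K$, in which the constant function is the uniform superposition $\phi$ of the values. Add a basis vector $\bot$, meaning *empty*. The unitary
$$F=I-(\bot-\phi)(\bot-\phi)^\dagger$$
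exchanges $\bot$ and $\phi$. Let a query that reads $\bot$ do nothing, and conjugate the run by $F$ on every cell. Now all cells start empty. A cell is read by applying $F$, using its value, and applying $F$ again. The projection $e_\ell$ selects the configurations in which all cells of $h_\ell$ are empty.

Fix $k\in J_2$, and consider *nodes* $(i,u)$. The cell $\sigma_{k,i}(u)$ lies at node $(i,u)$. The cell $h_{(k,i),j}(u)$ lies at node $(i-1,u)$, and if it holds $u'$ it is an edge from there to $(i,u')$. A node is *reachable* if a path leads to it from $(0,0)$. Let $\Gamma$ project on the configurations in which every nonempty cell of board $k$ lies at a reachable node.

Let $H$ be the product of the $H$ slots of board $k$ in one query. It changes at most three cells, so until point $t_k$ the board has at most $3T$ nonempty cells. We claim that, on the vectors that arise,
$$\|(I-\Gamma)H\Gamma\|\le5\sqrt{T/K}. \tag{3}$$
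The operator $H$ preserves the address. It acts trivially unless the address has the form $((u,v),y_{\ell,j})$ for some $\ell=(k,i)$. It also preserves the reachability of $(i-1,u)$. We can therefore treat two cases separately.

Suppose that $(i-1,u)$ is not reachable. If $i=1$, then $H$ does nothing. Otherwise the cell $\sigma_{k,i-1}(u)$ is empty on the range of $\Gamma$. After $F$ is applied, it equals $v$ with amplitude $K^{-1/2}$. Hence $\|(H-I)\Gamma\|\le2K^{-1/2}$.

Suppose that $(i-1,u)$ is reachable. Then operations on the cell $\sigma_{k,i-1}(u)$ commute with $\Gamma$. So does the reading of $\sigma_{k,i}(u')$, which takes place only while the edge to $(i,u')$ is present.

This leaves the two applications of $F$ to the cell $h_{\ell,j}(u)$. Fix all other cells. If the condition defining $\Gamma$ holds when this cell is empty, it holds for all its values. If not, it can hold only for a value $u'$ such that a nonempty cell lies at $(i,u')$. There are at most $3T$ such values, and $F-I$ has norm at most $\sqrt{6T/K}$ on their span. As $2\sqrt6<5$, this proves (3).

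Next let $V$ project on the queries to $B_k$ whose argument is a token for square $n$, so that $B_k-I=(B_k-I)V$. On the range of $(I-C_k)\Gamma$, some square has no edges. No node $(n,u)$ is then reachable, and all cells of $\sigma_{k,n}$ are empty. Thus
$$\|V(I-C_k)\Gamma\|\le K^{-1/2}. \tag{4}$$

Before point $t_k$, every operation other than $H$ commutes with $\Gamma$. Split the run according to the first query after which $I-\Gamma$ applies, if there is one before point $t_k$. This gives at most $T$ terms, each containing the operator in (3) or the one in (4). Do this for all $k\in J_2$. Each of the at most $T^{|J_2|}$ resulting terms has $|J_2|$ separate factors of norm at most $5\sqrt{T/K}$, and its other factors are contractions. ∎

### 2.5 Erasing a chain requires qubits

This is the only place where the memory bound is used. Let $\eta=8T^2K^{-1/8}$.

**Lemma 2.5** *Let $W'$ be the result of a run in which the $B$ slots hold contractions of $\mathcal M$ that depend on $\omega$ only through the $\sigma$'s, and in which projections $e_\ell$ are applied at arbitrary points. Let $\Lambda$ be a set of squares, divided into $\beta$ groups. Suppose that each group has points $p<m<q$, and that the intervals $(p,q)$ of different groups are disjoint. Suppose that for each $\ell$ in a group, $e_\ell$ is applied at $p$ and at $q$, and in addition $\bar e_\ell$ is applied at $m$. Then*
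$$\|E_\Lambda W'\|\le2^{M\beta/2}\eta^{|\Lambda|}.$$

**Proof.** We bound $|\langle\Phi,W'\rangle|$ for a unit vector $\Phi$ that does not depend on the data of the squares in $\Lambda$. Move all factors of $W'$ to the other side of the inner product, so that they act on $\Phi$ in reverse chronological order. **In this proof, "before", "after" and "last" refer to the reversed order.** Call $m$ the *cut* of its group.

*Labels.* Let $e_{\ell,j}$ average over $h_{\ell,j}$. The projections
$$\pi_{\ell,j}=(I-e_{\ell,j})\prod_{j'<j}e_{\ell,j'}$$
are mutually orthogonal and sum to $\bar e_\ell$. Substitute this sum at the cut, and call its index $j=j_\ell$ the *label* of $\ell$.

Define the *blank* oracles $H_\ell^j$ and $G_\ell^j$ by deleting key $j$. Thus $H_\ell^j$ returns $0$ on that key, and $G_\ell^j$ is formed with the same thresholds but without the $j$'th term of $X_\ell$. Neither depends on $y_{\ell,j}$ or on $h_{\ell,j}$.

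The difference $D_j=H_\ell-H_\ell^j$ has norm at most 2, and is supported on the addresses of $H_\ell$ with key $y_{\ell,j}$.

The difference $D'_j=G_\ell-G_\ell^j$ has norm at most 2, and is block diagonal in $z$. Given the keys and $g_\ell$, the threshold $\theta_\ell(z)$ is uniform in an interval of length at least $1/4$. Deleting a key changes $\xi_\ell(z)$ by at most $K^{-1/2}/6$. So the block at $z$ is nonzero with probability at most $K^{-1/2}$, and
$$\mathbb E\left[D'_jD_j'^\dagger\mid\text{keys},\,g_\ell\right]\le4K^{-1/2}I. \tag{5}$$

*Patterns.* For $\ell\in\Lambda$, consider the $H_\ell$ slots between the cut and the last $e_\ell$ before the cut. If all of them are made blank, the vector arriving at the cut does not depend on $h_{\ell,j}$, and $\pi_{\ell,j}$ annihilates it. By telescoping, we get a sum of terms in which one of these slots, $\tau_\ell$, holds $D_j$, and those of them before it are blank.

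Now telescope again, in all the $G_\ell$ and $H_\ell$ slots before $\tau_\ell$ that are not yet blank. In one term they all become blank, and we put $s_\ell=\tau_\ell$. In each other term, some slot $s_\ell$ holds $D_j$ or $D'_j$. In every case, all slots of square $\ell$ before $s_\ell$ are blank.

Call the list of pairs $(s_\ell,\tau_\ell)$ a *pattern*. There are at most $(2T^2)^{|\Lambda|}$ patterns. It suffices to bound the contribution of one pattern, summed over the labels, by
$$2^{M\beta/2}\,4^{|\Lambda|}K^{-|\Lambda|/8}. \tag{6}$$
Let $\Lambda_G$ be the set of $\ell$ for which $s_\ell$ is a $G$ slot, and let $\Lambda_H=\Lambda\setminus\Lambda_G$.

*Case 1: $|\Lambda_H|>|\Lambda|/10$.* Fix all the labels. For $\ell\in\Lambda_H$, the vector arriving at slot $s_\ell$ does not depend on $y_{\ell,j_\ell}$. Given everything else, this key is uniform among $N-K+1\ge K^{23}$ values. So the slot multiplies the norm by at most $2K^{-23/2}$. Each square has at most two slots that hold differences, and all other factors are contractions. Summing over the labels gives at most
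$$K^{|\Lambda|}\,4^{|\Lambda|}K^{-23|\Lambda|/20},$$
which is below (6).

*Case 2: $|\Lambda_H|\le|\Lambda|/10$.* Fix the labels in $\Lambda_H$, which can be done in $K^{|\Lambda_H|}$ ways.

A projection $e_\ell$ amounts to using independent copies of $h_\ell$ on its two sides. For $\ell\in\Lambda$, call the copy in use at the cut *active*. It is used only within the interval of its group. Condition on all keys, on the $g$'s and $\sigma$'s, on the inactive copies, and on the thresholds of the squares outside $\Lambda_G$. This fixes $\Phi$. It remains to sum over the labels of $\Lambda_G$, and to average over the thresholds of $\Lambda_G$ and the active copies. We carry out these operations as we pass through the run.

At any moment, the factors applied so far make up an operator $V$. Its domain is $\mathcal M$ tensored with the part of the record already consumed. Its range is $\mathcal M$. From a cut to the end of that group's interval, the range is also tensored with the space of functions of the group's active copies.

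The operator $V$ depends on parameters. These are the unconsumed part $c$ of the record, and the labels, thresholds and active copies not yet dealt with. We maintain a bound $\gamma$ on $\|V\|$ that holds for all values of the parameters. Initially $\gamma=1$.

(a) *A step of the algorithm* replaces $V$ by the block row $[A_{c,c'}^\dagger V(cc')]_{c'}$. Since $\sum_{c'}A_{c,c'}^\dagger VV^\dagger A_{c,c'}\le\gamma^2I$, the bound is unchanged.

(b) *Slot $s_\ell$, for $\ell\in\Lambda_G$,* is the last factor that depends on $\theta_\ell$ other than through $g_\ell$. We replace $V$ by $\mathbb E_{\theta_\ell}D'_jV$. By (5) and Cauchy-Schwarz, $\gamma$ is multiplied by $2K^{-1/4}$.

(c) *Slot $\tau_\ell$, for $\ell\in\Lambda_G$,* is the last factor before the cut that depends on $j_\ell$. We replace $V$ by the block row $[D_jV(j)]_j$, which adds an index $j_\ell$ to its domain. The keys are distinct, so $\sum_jD_jD_j^\dagger\le4I$, and $\gamma$ is multiplied by 2.

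(d) *At a cut,* $V$ is a block row $[V_{\mathbf j}(h)]_{\mathbf j}$. Here $\mathbf j$ lists the unfixed labels of the group, and $h$ denotes its active copies. The intervals are disjoint, so the range of $V$ is just $\mathcal M$. Therefore
$$\sum_{\mathbf j}\|V_{\mathbf j}(h)\|^2\le\operatorname{Tr}VV^\dagger\le2^M\gamma^2 .$$
We replace $V$ by the map $v\mapsto\sum_{\mathbf j}\pi_{\mathbf j}\,(h\mapsto V_{\mathbf j}(h)v)$, where $\pi_{\mathbf j}$ is the product of the $\pi_{\ell,j_\ell}$ over the group. The $\pi_{\mathbf j}$ are mutually orthogonal projections, so this map has norm at most $2^{M/2}\gamma$.

(e) *At the end of a group's interval,* we average over its active copies. This is a contraction. So are all remaining factors, apart from at most two differences for each square of $\Lambda_H$.

In the end $\gamma\le2^{M\beta/2}4^{|\Lambda|}K^{-|\Lambda_G|/4}$. The mean of $\|\Phi(\omega)\|$ is at most 1, and
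$$K^{|\Lambda_H|-|\Lambda_G|/4}\le K^{(1/10-9/40)|\Lambda|}=K^{-|\Lambda|/8}.$$
This gives (6). ∎

Calls to different boards may be interleaved in any way. The next lemma finds disjoint intervals among them, at the cost of the factor $d$ in Theorem 2.2.

**Lemma 2.6** *If $|J_1|\ge r/2$, then $\|U_JW\|\le K^{-10r}$.*

**Proof.** Let $\mathcal I$ range over the sets that consist of $n/2$ squares from each board in $J_1$. There are at most $2^{nr}$ of them. Since $U_J\le\sum_{\mathcal I}E_{\mathcal I}$, we have $\|U_JW\|\le\sum_{\mathcal I}\|E_{\mathcal I}W\|$.

Fix $\mathcal I$ and a square $\ell=(k,i)\in\mathcal I$. We may apply $e_\ell$ at the points $0$ and $2^d$ without changing $E_{\mathcal I}W$. Search for $t_k$ by bisecting $[0,2^d]$. At each midpoint other than $t_k$, insert $I=\bar e_\ell+e_\ell$. Stop in the first term and continue the search in the second. If the midpoint $t_k$ is reached, $C_k$ supplies a factor $\bar e_\ell$ there.

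This gives at most $d$ terms. In each, $\ell$ is assigned a dyadic interval containing $t_k$ in its interior, with $e_\ell$ at both ends and $\bar e_\ell$ at the midpoint. Doing this for all $\ell\in\mathcal I$ gives at most $d^{nr}$ terms.

In each term, the most frequent interval length is shared by a set $\Lambda$ of at least $|\mathcal I|/d\ge nr/(4d)$ squares. Group these squares by their intervals, which have disjoint interiors. Squares of $\Lambda$ on the same board have the same interval, so there are at most $r$ groups.

Keep the factor $\bar e_\ell$ at the midpoint for each $\ell\in\Lambda$. Expand every other $\bar e$ as $I-e$, including those inside the operators $C_k$ and $I-C_k$. This multiplies the number of terms by at most $4^{nr}$. Lemma 2.5 applies to each term, and $\|E_{\mathcal I}W'\|\le\|E_\Lambda W'\|$. By (1), $\eta\le2^{-w/16}$. Hence
$$\|U_JW\|\le\left((8d)^n\,2^{M/2}\,2^{-nw/(64d)}\right)^r .$$
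By (1) and the bound on $M$,
$$n\log(8d)+M/2\le 4.5\,nw/(1000\,d).$$
So the expression in parentheses is at most $2^{-nw/(100d)}\le K^{-10}$. ∎

### 2.6 The classical algorithm

For a set $S$ of boards, let $b|_S$ be $b$ with the entries outside $S$ replaced by $0$. Define
$$\hat\Psi(b)=\sum_ZP_Z\Psi\left(b|_{S(Z)}\right).$$

**Lemma 2.7** *For every $b$, $\|\Psi(b)-\hat\Psi(b)\|\le2LK^{-1/5}$.*

**Proof.** We have $\Psi(b|_S)=\prod_{k\notin S}(1-\Delta_k)\Psi(b)$. Expanding the product and summing over $Z$ gives
$$\hat\Psi(b)=\sum_J(-1)^{|J|}U_J\Delta_J\Psi(b).$$
The term with $J=\emptyset$ is $\Psi(b)$. For the other terms use (2), with Lemma 2.6 if $|J_1|\ge r/2$ and Lemma 2.4 otherwise. By (1),
$$\|U_J\Delta_J\Psi(b)\|\le(4T)^r\left(5T^{3/2}K^{-1/2}\right)^{r/2}\le K^{-r/5}.$$
The sum over $J\ne\emptyset$ is at most $(1+K^{-1/5})^L-1\le2LK^{-1/5}$. ∎

**Proof of Theorem 2.2.** The classical algorithm follows a random trajectory of the set $Z$.

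Let $\Pi_\ell$ project on the addresses of $G_\ell$ and $H_\ell$. Let $\Pi_0$ project on all remaining addresses, and regard $0$ as a dummy square that is never put into $Z$. Let $\Psi_t^-$ and $\Psi_t^+$ be the states just before and just after query $t$, and define the probability distributions
$$p_t^\pm(Z,\ell)=\|\Pi_\ell P_Z\Psi_t^\pm(b)\|^2 .$$
Define $p^{\rm end}(Z,o)$ in the same way from the final state and the projections on the outputs $o$.

These distributions are related in two ways. A step of the algorithm is an isometry that commutes with every $P_Z$, so it preserves the distribution of $Z$. On the range of $\Pi_\ell$, a query commutes with $E_{\ell'}$ for all $\ell'\ne\ell$, so it preserves the distribution of $(Z\setminus\{\ell\},\ell)$.

Consequently, the following process has exactly the right output distribution. Start with $Z=\emptyset$. For $t=1,\dots,T$, draw $\ell$ from $p_t^-$ conditioned on $Z$, and then redraw $Z$ from $p_t^+$ conditioned on $(Z\setminus\{\ell\},\ell)$. Finally draw $o$ from $p^{\rm end}$ conditioned on $Z$.

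The classical algorithm runs this process with the weights $\hat p$ obtained by using $\hat\Psi$ in place of $\Psi$. If a conditioning event has weight zero, it makes a default choice consistent with the condition.

The weight $\hat p(Z,\cdot)$ depends only on the entries of $b$ indexed by $S(Z)$. Every set $Z$ whose weight is needed consists of squares that have been drawn. At most $T$ squares are drawn, and a board enters $S(Z)$ only after more than $n/2$ of its squares have been drawn. So at most $2T/n$ entries of $b$ are read.

It remains to bound the error. Put $\epsilon=2LK^{-1/5}\le1$. Lemma 2.7 and Cauchy-Schwarz give $\|p-\hat p\|_1\le\epsilon(2+\epsilon)\le3\epsilon$ at each stage.

Consider one draw. Let $p'$ have the same marginal as $p$ on the conditioning variable, and the conditional distributions used by the classical algorithm. Then $\|p'-\hat p\|_1$ is the distance between the marginals of $p$ and $\hat p$, which is at most $3\epsilon$. Hence $\|p'-p\|_1\le6\epsilon$.

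Stochastic maps do not increase distance, so the errors of the $2T+1$ draws add. The total variation distance is at most
$$3\epsilon(2T+1)\le18\,TL\,K^{-1/5}\le2^{-w/6},$$
where the last inequality follows from (1). ∎

## A Appendix

### A.1 A program for the classical algorithm

The program below shows where $b$ is read. The weights are computed from the description of the quantum algorithm and the entries already read. No bound on the time needed to compute them is claimed.

```
Z := {}
for t := 1 to T:
    draw l with weight  phat[t,-](Z, l)
    if l != 0:
        read b[k] for every unread k in S(Z + {l})
        Z0 := Z - {l};  Z1 := Z + {l}
        draw Z from {Z0, Z1} with weight  phat[t,+](Z, l)
draw o with weight  phat[end](Z, o)
return o
```
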